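\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\LT}{\mathbf L\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\textbf}

\title[Completing power operations at an arbitrary ideal]{Completing power operations for Morava $E$-theory at an arbitrary ideal}
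\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all ideals of the Lubin--Tate ring at which Rezk's monad of power operations can be completed: up to radical, they are the ideals $(p,u_1,\ldots,u_{t-1})$. The case of the maximal ideal is a theorem of Barthel and Frankland. For these ideals we compute the exact modulus of continuity of the algebraic approximation functors in every weight. We also classify the Bousfield localizations compatible with the derived monad. The geometric input is that every isogeny class in Lubin--Tate space is Zariski dense in its height stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a Morava $E$-theory of height $h$, with Lubin--Tate ring $R=E_0$ and maximal ideal $\fm=(p,u_1,\ldots,u_{h-1})$. The power operations on $K(h)$-local commutative $E$-algebras are governed by a monad $\T=\bigoplus_{n\ge0}\T_n$ on $E_*$-modules, constructed by Rezk \cite{Rez09}. For an ideal $I\subset R$, write $L^I$ for the zeroth left derived functor of $I$-adic completion. The main theorem of Barthel and Frankland \cite[3.19]{BF15} says that $\T$ preserves $L^{\fm}$-equivalences, so that it descends to a monad on $L^\fm$-complete modules. Brantner \cite{Bra17} and Balderrama \cite[\S6.4]{Bal23} have since given other approaches to this completed theory, the latter also at the derived level. The $\fm$-adic continuity of the total power operations appears in \cite[2.5.2]{BSSW}.

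These results concern the closed point of $\operatorname{Spec}R$. The proof in \cite{BF15} rests on a vanishing statement for $K(h)$-localization, which gives information only modulo $\fm$. Our first goal is to settle the question for every ideal. Put $I_t=(p,u_1,\ldots,u_{t-1})$, so that $I_0=0$ and $I_h=\fm$. The main result (Theorem \ref{main}) includes the following statement.

\begin{thm*}
Let $I\subset R$ be a proper ideal. The monad $\T$ preserves $L^I$-equivalences if and only if $\sqrt I=I_t$ for some $0\le t\le h$. In that case it descends to a monad on $L^I$-complete modules. For any other $I$, the $I$-adic completion of the free $\T$-algebra on one generator has no compatible $\T$-algebra structure.
\end{thm*}

Necessity comes from a statement about formal groups: the sets $V(I_t)$ are the only non-empty closed subsets of $\operatorname{Spec}R$ that are stable under isogenies of degree $p$ (Proposition \ref{density}). Two known results are close to this one. The cofreeness theorem of Burklund, Schlank, and Yuan \cite[3.4]{BSY} implies that no non-zero proper ideal of $R$ is closed under all power operations. Our condition is weaker, as it holds for every $I_t$. The ideals $I_t$ also appear in Chai's conjecture on ideals invariant under an open subgroup of the stabilizer group, proofs of which are given in the recent preprints \cite{Ope26,Ma26}. We assume no invariance under that group, and we use neither result.

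Our second goal is quantitative. The key property in \cite[4.1, 4.2]{BF15} is that $\T_n(M)/\fm$ depends only on $M/\fm^k$ for some $k=k(n)$, and \cite[7.9]{BF15} bounds $k(n)$ by the rank of $E^0B\Sigma_n$. We find the optimal exponent, for every power of every non-zero $I_t$ (Theorem \ref{sharp}).

\begin{thm*}
Let $1\le t\le h$, $c\ge1$, $r\ge1$, and $p^r\le n<p^{r+1}$. The natural map $\T_n(M)/I_t^c\to\T_n(M/I_t^k)/I_t^c$ is an isomorphism for all $E_*$-modules $M$ if and only if
\[
k\ \ge\ 1+\frac{p^t-1}{p-1}\Bigl((c-1)p^{(r-1)(t-1)}+\sum_{j=0}^{r-1}p^{j(t-1)}\Bigr).
\]
\end{thm*}

The exponent does not depend on $h$. For $t=h$ and $c=1$, it is the least $k$ such that $\fm^k$ lies in the $(r+1)$st ideal of the Witt filtration of $R$. This filtration was introduced in \cite{BSY} and studied further by Rezk \cite{Rez26} and Taccani \cite{Tac26}. The known colengths of its ideals give an upper bound for $k$ in this case, which has the right order of growth but is not sharp in general; see Example \ref{examples}. To our knowledge, the exact value is new even for the maximal ideal.

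Finally, Theorem \ref{derived} extends the classification from completions to all Bousfield localizations of the derived category of $R$. The derived functor of $\T$ is compatible with such a localization exactly when the corresponding subset of $\operatorname{Spec}R$ is stable under isogenies.

\subsection*{Organization}
Section \ref{prelim} collects the facts we need about $\T$ and about the operation of weight $p$. In Section \ref{witt} we attach to each ideal a sequence of Witt ideals, which measure the continuity of the functors $\T_n$, and we state the main theorem. Its proof occupies Section \ref{proof}. The optimal exponent is computed in Section \ref{exponent}, and derived functors are treated in Section \ref{bousfield}. Neither of these two sections depends on Section \ref{proof}. Appendix \ref{appendix} lists the properties of $L^I$ that we use.

\subsection*{Notation and conventions}
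The theory $E$ is attached to any formal group of height $1\le h<\infty$ over a perfect field $\kappa$ of characteristic $p$. Thus $R=W\kappa[[u_1,\ldots,u_{h-1}]]$ and $E_*=R[u^{\pm1}]$. We choose a $p$-typical law $G$ for the universal deformation, and parameters $u_i$, such that
\begin{equation}\label{pseries}
[p](X)\equiv u_iX^{p^i}\mod (I_i,X^{p^i+1})\qquad(0\le i\le h),
\end{equation}
where $u_0=p$ and $u_h$ is a unit. The \Def{type} of a prime $\fq\subset R$ is the largest $t\le h$ with $I_t\subset\fq$, and $\kappa(\fq)$ is its residue field. We set $d_i=(p^i-1)/(p-1)$. We write $M/J$ for $M/JM$ and $N^\vee$ for $\Hom_R(N,R)$. Unadorned tensor products are over $R$.

\section{Preliminaries and the operation of weight $p$}\label{prelim}

This section recalls known material, first about the functors $\T_n$ and then about the relation between weight $p$ and isogenies.

\subsection{Approximation functors and total power operations}
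We use the following results of Rezk \cite[\S\S3--4]{Rez09} and Strickland \cite{Str98}; see also \cite[\S3]{BF15} and \cite[\S\S2--3]{Rez26}.

\begin{enumerate}
\item[(T1)] For a finite free $E$-module $N$, there is a natural isomorphism $\T_n\pi_*N\cong\pi_*L_{K(h)}(N^{\wedge_En})_{h\Sigma_n}$, and this module is finite free. The functor $\T_n$ preserves filtered colimits and reflexive coequalizers. Hence it preserves surjections and flat modules.
\item[(T2)] Every $\T$-algebra is naturally a graded commutative $E_*$-algebra. Multiplication induces isomorphisms $\bigoplus_{i+j=n}\T_iM\ot_{E_*}\T_jM'\cong\T_n(M\oplus M')$.
\item[(T3)] The ring $S_n=E^0B\Sigma_n$ is local and finite free over $R$, and $(\T_nE_*)_0=S_n^\vee$. The ring $(\T E_*)_0$ is polynomial over $R$ on homogeneous generators of positive weight.
\item[(T4)] An element $\theta\in S_n^\vee$ is an operation of \Def{weight} $n$ on the degree $0$ part of a $\T$-algebra, and weights multiply under composition. On the $\T$-algebra $E_*$ we have $\theta(a)=\langle\theta,P_n(a)\rangle$, where $P_n\colon R\to S_n$ is the total power operation.
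\end{enumerate}

More generally, there are total power operations $P_n\colon E^0Y\to E^0((Y^n)_{h\Sigma_n})$ for spaces $Y$ \cite[VIII]{BMMS}. They are multiplicative and satisfy
\begin{equation}\label{sum}
P_n(a+b)=\sum_{i+j=n}\mathrm{tr}_{\Sigma_i\times\Sigma_j}^{\Sigma_n}\bigl(P_i(a)\times P_j(b)\bigr).
\end{equation}
Suppose $n=pl+e$ with $l\ge1$ and $0\le e<p$. The subgroup $\Sigma_p\wr\Sigma_l\subset\Sigma_n$ has index prime to $p$, so restriction to it is a split injection of $R$-modules. For $a\in R$ we have
\begin{equation}\label{wreath}
P_n(a)|_{\Sigma_p\wr\Sigma_l}=a^eP_l(P_p(a)).
\end{equation}
For $n<p$ we have $S_n=R$ and $P_n(a)=a^n$.

We write $\T_n(a)$ for the effect of $\T_n$ on multiplication by $a\in R$.

\begin{lemma}\label{scalar}
If $M$ is finite free, the action of $R$ on $\T_nM$ extends to an action of $S_n$ under which $\T_n(a)$ is multiplication by $P_n(a)$. Consequently, for an ideal $J$, the following are equivalent:
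\begin{enumerate}
\item $P_n(a)\in JS_n$.
\item $\T_n(a)$ is zero on $\T_n(M)/J$ for every $M$.
\item $\T_n(a)$ is zero on $\T_n(E_*)/J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $S_n$ consists of the homotopy classes of endomorphisms of the unit in the category of $E$-modules with $\Sigma_n$-action, so it acts on $N^{\wedge_En}$. The $n$th smash power of $a\wedge1\colon E\wedge_EN\to E\wedge_EN$ is $P_n(a)\wedge1$. By (T1) this proves the first claim.

It follows that (1) implies (2) for finite free modules. The conclusion passes to quotients and filtered colimits, and so holds for all $M$. Clearly (2) implies (3). If (3) holds, then $\langle\theta,P_n(a)\rangle=\langle P_n(a)\theta,1\rangle$ lies in $J$ for all $\theta\in S_n^\vee$, which gives (1).
\end{proof}

\subsection{Isogenies of degree $p$}
Write $S=S_p$ and $P=P_p$. Since $G$ is $p$-typical, $[\zeta](z)=\zeta z$ for each $(p-1)$st root of unity $\zeta\in\Z_p$. By Weierstrass preparation, $[p](z)$ is therefore a unit times $zf(z^{p-1})$, where $f(w)=\sum_jf_jw^j$ is monic of degree $d_h$. By \eqref{pseries},
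\begin{equation}\label{coeffs}
f_j\in I_i\ \text{ for }j<d_i,\qquad f_{d_i}\equiv(\text{unit})\cdot u_i\mod I_i.
\end{equation}
Taking $\mathbb F_p^\times$-invariants in $E^0BC_p=R[[z]]/[p](z)$ gives $S=R[w]/(wf(w))$, with $w=z^{p-1}$. We have
\begin{equation}\label{weightp}
P(a)\equiv a^p\mod w,\qquad P(a+b)-P(a)-P(b)\in abS.
\end{equation}
The transfer ideal of $S$ is generated by $f$, so $P$ induces a local ring homomorphism
\[
\psi\colon R\to A:=R[w]/(f).
\]
Unless $\psi$ is mentioned, $A$ is an $R$-algebra through the evident inclusion.

By \cite{And95}, \cite{Str98}, and \cite[\S12]{AHS04}, the ring $A$ classifies subgroups of order $p$ of $G$, and $\psi$ classifies the quotient by the universal one. What we use is that there is a homomorphism of formal group laws over $A$
\begin{equation}\label{isogeny}
\varphi\colon G\to\psi_*G,\qquad\varphi(X)=(\text{unit})\cdot(X^p-wX).
\end{equation}
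Furthermore, each $\T$-algebra $B$ has a natural ring homomorphism $\psi_B\colon B_0\to B_0\ot A$, characterized by $\langle\theta,\psi_B(b)\rangle=\theta(b)$ for $\theta\in A^\vee\subset S^\vee$ \cite{Rez09}. For $B=E_*$ it is $\psi$.

\begin{defn}
For primes $\fq,\fq'$ of $R$, write $\fq\leadsto\fq'$ if some prime $\fP\subset A$ satisfies $\fP\cap R=\fq$ and $\psi^{-1}\fP=\fq'$. For $Z\subset\operatorname{Spec}R$, put
\[
H(Z)=Z\cup\{\fq'\mid\fq\leadsto\fq'\text{ for some }\fq\in Z\}.
\]
We call $Z$ \Def{stable} if $H(Z)=Z$.
\end{defn}

\begin{lemma}\label{type}
\begin{enumerate}
\item If $\fq\leadsto\fq'$, then $\fq$ and $\fq'$ have the same type, and $\dim R/\fq=\dim R/\fq'$. In particular, $V(I_t)$ is stable.
\item $H(\overline Z)\subset\overline{H(Z)}$. In particular, the closure of a stable set is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over the domain $A/\fP$, the series $\varphi$ is non-zero and $\varphi\circ[p]_G=[p]_{\psi_*G}\circ\varphi$. Orders of vanishing at $0$ multiply under composition, so the two $p$-series vanish to the same order. By \eqref{pseries} the types agree.

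It follows that only the maximal ideal of $A$ contains $\psi(\fm)$. Since $\psi$ induces Frobenius on the perfect residue field and the rings are complete, $\psi$ is finite. Hence $\dim R/\fq=\dim A/\fP=\dim R/\fq'$.

(2) The projection $\operatorname{Spec}A\to\operatorname{Spec}R$ is finite and flat, hence open, so taking preimages along it commutes with closure. Now apply the continuous map induced by $\psi$.
\end{proof}

For $0\le i\le h$ put $f^{(i)}=\sum_{j\ge d_i}f_jw^{j-d_i}$, so that $f\equiv w^{d_i}f^{(i)}$ modulo $I_i$. The next calculation is essentially due to Hahn \cite[\S\S2, 4]{Hah16}.

\begin{lemma}\label{hahn}
Let $0\le i<h$. In the quotient $D_i=R[w]/(I_i,f^{(i)})$ of $A$, we have $\psi(I_i)=0$ and $\psi(u_i)=(\text{unit})\cdot wf^{(i+1)}$.
\end{lemma}
\begin{proof}
By \eqref{coeffs}, $f^{(i)}$ is a distinguished polynomial, and in $(R/I_i)[[w]]$ we have
\[
f^{(i)}=(\text{unit})\cdot u_i+w^{p^i}f^{(i+1)}.
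\]
Thus $D_i$ is a regular local ring, and in particular a domain. It is finite free over $R/I_i$, so $u_i\ne0$ in $D_i$, and hence $w\ne0$. Lemma \ref{type} gives $\psi(I_i)=0$. Comparing coefficients of $X^{p^i}$ in $\varphi\circ[p]_G=[p]_{\psi_*G}\circ\varphi$ gives $wu_i=(\text{unit})\cdot\psi(u_i)w^{p^i}$. Substitute $u_i=(\text{unit})\cdot w^{p^i}f^{(i+1)}$ and cancel $w^{p^i}$.
\end{proof}

\section{Witt ideals and completed monads}\label{witt}

We first identify the largest ideal $I$ for which $\T_n(M)/J$ depends only on $M/I$, and reduce its calculation to weight $p$. We then state the main theorem.

\subsection{Witt ideals}

\begin{defn}
For an ideal $J\subset R$ and $n\ge1$, the $n$th \Def{Witt ideal} of $J$ is
\[
\cW_n(J)=\{a\in R\mid P_m(a)\in JS_m\text{ for }1\le m\le n\}.
\]
We abbreviate $\cW_p$ to $\cW$, so that $\cW(J)=\{a\in J\mid P(a)\in JS\}$, and we write $\cW^r$ for its $r$th iterate.
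\end{defn}

This is an ideal by \eqref{sum} and multiplicativity. For $J=\fm$ these ideals form the Witt filtration of \cite{BSY,Rez26}. The first implication below follows the coequalizer argument of \cite[\S4.2]{BF15}.

\begin{prop}\label{truncation}
For ideals $I,J\subset R$ and $n\ge1$, the following are equivalent:
\begin{enumerate}
\item $I\subset\cW_n(J)$.
\item $\T_n(M)/J\to\T_n(M/I)/J$ is an isomorphism for every $M$.
\item $\T_m(E_*)/J\to\T_m(E_*/I)/J$ is an isomorphism for every $m\le n$.
\end{enumerate}
\end{prop}
\begin{proof}
All the maps in question are surjective by (T1).

(1) $\Rightarrow$ (2). Dividing by one generator at a time, we may assume $I=(a)$. Then $M/I$ is the reflexive coequalizer of $(1,0),(1,a)\colon M\oplus M\rightrightarrows M$. By (T1) and (T2), $\T_n(M/I)$ is the quotient of $\T_nM$ by the products $x\cdot\T_j(a)(y)$, where $1\le j\le n$, $x\in\T_{n-j}M$, and $y\in\T_jM$. These lie in $J\T_nM$ by Lemma \ref{scalar}.

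(2) $\Rightarrow$ (3). Reduction of $E_*\oplus E_*$ modulo $I$ factors through $E_*/I\oplus E_*$. Hence $\T_n(E_*\oplus E_*)/J\to\T_n(E_*/I\oplus E_*)/J$ is injective. By (T2), one summand of this map is the tensor product of the map in (3) with the non-zero free module $\T_{n-m}E_*$.

(3) $\Rightarrow$ (1). For $a\in I$ and $1\le m\le n$, the composite of $\T_m(a)$ with $\T_mE_*\to\T_m(E_*/I)$ factors through $\T_m(0)=0$. So $\T_m(a)$ is zero on $\T_m(E_*)/J$, and Lemma \ref{scalar} applies.
\end{proof}

\begin{lemma}\label{iterate}
If $p^r\le n<p^{r+1}$, then $\cW_n(J)=\cW^r(J)$.
\end{lemma}
\begin{proof}
This is clear for $r=0$. The Witt ideals decrease with $n$, so by induction it suffices to prove, for all $n\ge1$, that
\[
\cW_{pn}(J)\subset\cW(\cW_n(J))\subset\cW_{pn+p-1}(J).
\]
An element $a$ lies in $\cW_n(J)$ if and only if $\theta(a)\in J$ for all operations $\theta$ of weights $1,\ldots,n$. The first inclusion therefore holds because weights multiply.

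For the second, let $a\in\cW(\cW_n(J))$, and let $m=pl+e\ge1$ with $l\le n$ and $0\le e<p$. If $l=0$, then $P_m(a)=a^m\in J$. Otherwise, write $P(a)=\sum_jb_jy_j$ with $b_j\in\cW_n(J)$ and $y_j\in S$. By \eqref{sum}, $P_l(P(a))$ is a sum of transfers of external products of the classes $P_{l_j}(b_j)P_{l_j}(y_j)$, where $\sum l_j=l$. In each product some $l_j$ lies between $1$ and $n$. So $P_l(P(a))\in J\cdot E^0B(\Sigma_p\wr\Sigma_l)$, and \eqref{wreath} gives $P_m(a)\in JS_m$.
\end{proof}

\begin{lemma}\label{support}
$V(\cW(J))$ is the closure of $H(V(J))$.
\end{lemma}
\begin{proof}
By multiplicativity, $a\in\sqrt{\cW(J)}$ if and only if $a\in\sqrt J$ and $P(a)$ lies in every prime of $S$ containing $J$. Each prime of $S$ contains $w$ or $f$. Modulo these two elements, $P(a)$ is $a^p$ and $\psi(a)$ respectively. So the condition says that $a$ lies in every member of $H(V(J))$.
\end{proof}

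\subsection{Completed monads}
A map of $E_*$-modules is an \Def{$L^I$-equivalence} if $L^I$ sends it to an isomorphism. The following theorem is proved in Section \ref{proof}.

\begin{thm}\label{main}
Let $I,J\subset R$ be proper ideals. Then $\T$ sends $L^I$-equivalences to $L^J$-equivalences if and only if $I\subset I_t\subset\sqrt J$ for some $0\le t\le h$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\sqrt I=I_t$ for some $0\le t\le h$.
\item $\T$ preserves $L^I$-equivalences.
\item $\T_p$ preserves $L^I$-equivalences.
\item For every $\T$-algebra $B$, the module $L^IB$ has a $\T$-algebra structure for which $\eta\colon B\to L^IB$ is a map of $\T$-algebras.
\item Condition (4) holds for $B=\T E_*$.
\end{enumerate}
\end{thm}

Suppose that a monad preserves the equivalences of a reflective localization. By the formal result \cite[5.1]{BF15}, it induces a monad on the local objects, whose algebras are the original algebras with local underlying object. In addition, the localization of an algebra is an algebra in a unique compatible way. We obtain:

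\begin{cor}
For each $0\le t\le h$, the functor $L^{I_t}\T$ is a monad on $L^{I_t}$-complete $E_*$-modules. Its algebras are the $\T$-algebras whose underlying module is $L^{I_t}$-complete.
\end{cor}

For example, $\T$-algebras can be completed at $p$ at every height. If $h\ge2$, they cannot in general be completed at $u_1$.

\section{Proof of the main theorem}\label{proof}

We deduce Theorem \ref{main} from a classification of closed stable sets, and then prove the classification by estimating valuations of torsion points.

\subsection{Reduction to the density of isogeny classes}

\begin{prop}\label{density}
Every non-empty closed stable subset of $\operatorname{Spec}R$ equals $V(I_t)$ for some $t$. Thus, if $\fq$ has type $t$, the set $\bigcup_rH^r(\{\fq\})$ is Zariski dense in $V(I_t)$.
\end{prop}

The second sentence follows from the first by Lemma \ref{type}. We assume the proposition for the moment.

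\begin{proof}[Proof of Theorem \ref{main}]
Suppose $I\subset I_t\subset\sqrt J$. Direct sums of $L^J$-equivalences are $L^J$-equivalences, so it is enough to show that $L^J\T_nM\to L^J\T_nL^IM$ is an isomorphism for all $n\ge1$ and all $M$. As in \cite[4.3]{BF15}, both sides preserve reflexive coequalizers, so we may assume that $M$ is free. Then $\T_nM$ and $\T_nL^IM$ are flat, and $L^J$ acts on them as $J$-adic completion, by (T1) and Proposition \ref{lfacts}.

It remains to see that $\T_n(M)/J^c\to\T_n(L^IM)/J^c$ is an isomorphism for each $c$. The set $V(I_t)$ is closed and stable, and it contains $V(J^c)$. By Lemmas \ref{iterate} and \ref{support}, it contains $V(\cW_n(J^c))$. Hence $I^k\subset\cW_n(J^c)$ for some $k$. Since $M/I^k\cong(L^IM)/I^k$, Proposition \ref{truncation} gives the claim.

For the converse, let $a\in I$. Then $0\to E_*[1/a]$ is an $L^I$-equivalence. Suppose that $\T_m$ sends it to an $L^J$-equivalence, where $m\ge1$. Then $\T_m(E_*[1/a])/J=0$. This module is the sequential colimit of the finitely generated module $\T_m(E_*)/J$ along $\T_m(a)$. By Lemma \ref{scalar},
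\begin{equation}\label{nilpotent}
P_m(a)\text{ is nilpotent in }S_m/J.
\end{equation}
If $\T$ sends $L^I$-equivalences to $L^J$-equivalences, then so does each retract $\T_m$, and \eqref{nilpotent} gives $I\subset\sqrt{\cW_n(J)}$ for all $n$. Hence $V(I)$ contains the closure of $\bigcup_rV(\cW^r(J))$. This closure contains $V(J)$, and it is stable by Lemmas \ref{support} and \ref{type}. By Proposition \ref{density} it is some $V(I_t)$, so $I\subset I_t\subset\sqrt J$.

Taking $J=I$ shows that (1) and (2) are equivalent. Condition (2) implies (3) by passing to a retract, and it implies (4) by \cite[5.1]{BF15}. Clearly (4) implies (5). By Proposition \ref{density}, it now suffices to show that each of (3) and (5) forces $V(I)$ to be stable. In other words, given $a\in I$ and a prime $\fP\subset A$ containing $I$, we must show $\psi(a)\in\fP$. Under (3), this follows from \eqref{nilpotent} with $m=p$ and $J=I$.

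Assume (5), and let $y\in B_0$ be the generator of $B=\T E_*$. Since $B$ is a free module, $B'=L^IB$ is $I$-adically complete, so $1-ay$ is a unit in $B'_0$. Apply $\psi_{B'}$, and use its naturality together with the ring isomorphism $B_0/I\cong B'_0/I$. We find that $1-\psi(a)\psi_B(y)$ is a unit in the polynomial ring $B_0\ot\kappa(\fP)$. The element $\psi_B(y)$ lies in $S^\vee\ot A=\Hom_R(S,A)$, where it is the projection. Its image in $B_0\ot\kappa(\fP)$ is thus non-zero and homogeneous of weight $p$. Units in a polynomial ring over a field are constant, so $\psi(a)\in\fP$.
\end{proof}

\subsection{Proof of density}
The idea is to divide a deformation by large finite subgroups until the quotient is very close to the next height stratum. The effect of an isogeny on valuations of torsion points is classical; see Lubin \cite{Lub67} and, for Hecke orbits in Lubin--Tate space, Fargues \cite{Far06}. Below, the valuation of a set is the least valuation of its elements.

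\begin{lemma}\label{degenerate}
Let $Z$ be closed and stable, and suppose that it contains a prime of type $t\le h-2$. There are a real-valued valuation ring $(\cO,v)$, a number $\delta>0$, and homomorphisms $\xi_n\colon R\to\cO$ whose kernels lie in $Z$ and have type $t$, such that
\[
v(\xi_n(u_t))\ge\delta\quad\text{for all }n,\qquad\lim_{n\to\infty}v(\xi_n(I_{t+2}))=0.
\]
\end{lemma}
\begin{proof}
Enlarge the given prime to a prime $\fq$ which is maximal among those not containing $u_t$. Then $\fq\in Z$ has type $t$. Since $(R/\fq)[1/u_t]$ is a field, the complete Noetherian local domain $R/\fq$ has dimension one. Its normalization is a complete discrete valuation ring, with fraction field $K$ say. Let $\cO$ be the valuation ring of an algebraic closure of $K$, and let $\fm_\cO$ be its maximal ideal.

By a \emph{point} we mean a local homomorphism $\xi\colon R\to\cO$ which takes values in a finite extension of $K$, and whose kernel lies in $Z$ and has type $t$. We have just constructed one. Write $G_\xi$ for the resulting formal group law, and also for the group it defines on $\fm_\cO$. By Weierstrass preparation, a homomorphism of finite Weierstrass degree between such laws is surjective on $\fm_\cO$.

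\emph{Step 1: quotients.} Let $C\subset G_\xi$ be a finite $p$-subgroup. We claim that there are a point $\xi_C$ and a homomorphism $\varphi_C\colon G_\xi\to G_{\xi_C}$ with kernel $C$ and Weierstrass degree $|C|$. Suppose first that $C$ has order $p$, with generator $z$. Then $w\mapsto z^{p-1}$ extends $\xi$ to $A$, and we let $\xi_C$ be the composite with $\psi$. It is a point, by stability of $Z$ and Lemma \ref{type}, and \eqref{isogeny} specializes to the required $\varphi_C$. The general case follows by composing these along a composition series of $C$.

Weierstrass preparation gives $\varphi_C=(\text{unit})\cdot\prod_{z\in C}(X-z)$. Since $X-_GY$ is a unit multiple of $X-Y$, we obtain
\begin{equation}\label{norm}
v(\varphi_C(y))=\sum_{z\in C}v(y+_{G_\xi}z)\qquad(y\in\fm_\cO).
\end{equation}

\emph{Step 2: torsion.} For any point $\xi$, the $p$-series has Weierstrass degree $p^h$. It vanishes to order $p^t$ at $0$, and hence, by translation, at each of its zeros. Therefore
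\begin{equation}\label{factor}
[p]_{G_\xi}(X)=(\text{unit})\cdot\prod_{y\in G_\xi[p]}(X-y)^{p^t}.
\end{equation}
Fix a point $\xi$, and let $U$ be the $p$-power torsion subgroup of $G_\xi$. It is divisible, and $|U[p]|=p^{h-t}$. So $U\cong(\Q_p/\Z_p)^{h-t}$.

Let $\delta$ and $b$ be the least and greatest valuations of non-zero elements of $U[p]$, and put $\epsilon=v(\xi(\fm))>0$. For $z\in\fm_\cO$ we have
\[
v([p](z))\ge\min\{\epsilon+v(z),\ p^hv(z)\}.
\]
Let $z$ have exact order $p^{n+1}$. At each of the $n$ steps in the sequence $[p^n](z),[p^{n-1}](z),\ldots,z$, the valuation either drops by at least $\epsilon$ or is divided by at least $p^h$. It starts at most at $b$ and stays positive, so the first alternative occurs at most $b/\epsilon$ times. With $b'=bp^{hb/\epsilon}$, this gives
\begin{equation}\label{decay}
v(z)\le b'p^{-hn}.
\end{equation}

\emph{Step 3: the points $\xi_n$.} Write $U=U'\oplus U''$ with $U'\cong\Q_p/\Z_p$. Put $C=U''[p^n]$ and $\xi_n=\xi_C$. Then
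\[
G_{\xi_n}[p]=\varphi_C\bigl(U'[p]\oplus U''[p^{n+1}]\bigr).
\]
This group contains the subgroup $C'=\varphi_C(U'[p])$ of order $p$. By \eqref{norm}, the non-zero elements of $C'$ have valuation at least $\delta$. The lowest coefficient in \eqref{factor} now gives $v(\xi_n(u_t))\ge\delta$.

If $y\in G_{\xi_n}[p]$ is not in $C'$, then all $p^{n(h-t-1)}$ preimages of $y$ have exact order $p^{n+1}$. By \eqref{norm} and \eqref{decay}, $v(y)\le b'p^{-n}$. Take $n$ large enough that $b'p^{-n}<\delta$, and consider the coefficient of $X^{p^{t+1}}$ in the polynomial in \eqref{factor} for $\xi_n$. Up to sign, it is the elementary symmetric function of degree $p^h-p^{t+1}$ in the roots. It has a unique term of least valuation, namely $\prod_{y\notin C'}y^{p^t}$, so its valuation is at most $p^hb'p^{-n}$.

This coefficient is also an $\cO$-linear combination of the coefficients of $[p]_{G_{\xi_n}}$ in degrees at most $p^{t+1}$, and those lie in $\xi_n(I_{t+2})$. Hence $v(\xi_n(I_{t+2}))\le p^hb'p^{-n}$.
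\end{proof}

\begin{cor}\label{next}
If a closed stable set $Z$ contains a prime of type $t<h$, then it contains a prime of type $t+1$.
\end{cor}
\begin{proof}
If $t=h-1$, take $\fm$. Otherwise write $Z\cap V(I_t)=V(\fa)$. If $Z$ has no prime of type $t+1$, then $V(\fa+(u_t))\subset V(I_{t+2})$, so $I_{t+2}^N\subset\fa+(u_t)$ for some $N$. The homomorphisms $\xi_n$ of Lemma \ref{degenerate} kill $\fa$. So $N\cdot v(\xi_n(I_{t+2}))\ge\delta$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
We show by descending induction on $t$ that a closed stable set $Z$ containing a prime of type $t$ contains $V(I_t)$. Taking $t$ minimal then proves the proposition. The case $t=h$ is clear.

Let $t<h$, and let $Z_t$ be the set of primes of type $t$ in $Z$. By Lemma \ref{type}, both $Z_t$ and $\overline{Z_t}$ are stable. By Corollary \ref{next} and induction, the prime $I_{t+1}$ lies in $\overline{Z_t}$. Since $Z_t$ is locally closed, it contains the generic points of $\overline{Z_t}$. Thus some $\fq\in Z_t$ satisfies $I_t\subset\fq\subsetneq I_{t+1}$. The prime $I_{t+1}/I_t$ has codimension one in the domain $R/I_t$, so $\fq=I_t$.
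\end{proof}

\section{The optimal exponent}\label{exponent}

In this section we determine which powers of $I_t$ lie in $\cW_n(I_t^c)$. Fix $1\le t\le h$, and put
\[
I=I_t,\qquad\nu=u_{t-1},\qquad q=p^{t-1},\qquad d=d_t.
\]
Note that $d-q=d_{t-1}$, and that $q\le d\le2q-1$.

\begin{thm}\label{sharp}
Let $c\ge1$, $r\ge1$, and $p^r\le n<p^{r+1}$. Set
\[
N_r=d\Bigl((c-1)q^{r-1}+\sum_{j=0}^{r-1}q^j\Bigr).
\]
Then $I^{N_r+1}\subset\cW_n(I^c)$ and $\nu^{N_r}\notin\cW_n(I^c)$. Consequently, $\T_n(M)/I^c\to\T_n(M/I^k)/I^c$ is an isomorphism for all $M$ if and only if $k\ge N_r+1$.
\end{thm}

For $1\le n<p$ the optimal exponent is $c$, since $\cW_n(I^c)=I^c$.

The proof is by induction on $r$. Iterating the $I$-adic estimate for $r=1$ would multiply the exponent by about $d$ at each step, whereas the correct factor is $q$. We therefore use a filtration in which $\nu$ has degree $1$ and the other generators of $I$ have degree $2$.

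\begin{defn}
For $N\in\Z$, let $F^N$ be the sum of the ideals $\nu^iI_{t-1}^j$ with $i,j\ge0$ and $i+2j\ge N$. For $N\ge1$, an element of $R$ is \Def{exact of order $N$} if it lies in $\gamma\nu^N+F^{N+1}$ for some $\gamma\in R\setminus I$.
\end{defn}

This filtration is multiplicative. For $N\ge0$ we have
\begin{equation}\label{compare}
I^N\subset F^N\subset I^{\lceil N/q\rceil},\qquad F^{2N}\subset I^N.
\end{equation}
For the second inclusion, note that $q\ge2$ unless $t=1$, in which case $F^N=(p^N)$.

\subsection{Localization at $I_t$}
Let $R'$ be the completion of the localization of $R$ at the prime $I$. It is a regular local ring with parameters $u_0,\ldots,u_{t-1}$. By Hensel's lemma, $f=g\tilde g$ in $R'[w]$, with monic factors $g\equiv w^d$ and $\tilde g\equiv f^{(t)}$ modulo $I$. Since $\tilde g(0)$ is a unit,
\[
S\ot R'=S'\times S'',\qquad S'=R'[w]/(wg),\qquad S''=R'[w]/(\tilde g).
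\]
The ring $S'$ is local with maximal ideal $\fn=(I,w)$, and it has the basis $1,w,\ldots,w^d$ over $R'$. If $t=h$, then $S''=0$. As $\tilde g$ is a unit of $R'[[w]]$, \eqref{coeffs} shows that the coefficients of $g$ satisfy
\begin{equation}\label{gcoeffs}
\begin{gathered}
g_0=(\text{unit})\cdot p,\qquad g_j\in I_{t-1}R'\ \text{ for }j<d-q,\\
g_{d-q}\equiv(\text{unit})\cdot\nu\mod I_{t-1}R'.
\end{gathered}
\end{equation}

Suppose that an ideal $\fa\subset R$ is generated by monomials in $u_0,\ldots,u_{t-1}$ and contains a power of $I$. Since $R$ is flat over $\Z_p[[u_1,\ldots,u_{t-1}]]$, the module $R/\fa$ has a finite filtration with quotients $R/I$. It therefore embeds in $R'/\fa$. Because $S$ is free over $R$, for $y\in S$ we conclude that
\begin{equation}\label{test}
y\in\fa S\iff\text{the images of }y\text{ lie in }\fa S'\text{ and in }\fa S''.
\end{equation}

\begin{lemma}\label{leading}
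Let $N\ge1$ and $a\in F^N$. The image of $P(a)$ in $S''$ lies in $I^{\lceil N/q\rceil}S''$, and its image in $S'$ lies in $\fn^N$. If $a$ is exact of order $N$, the latter image is congruent modulo $\fn^{N+1}$ to $w^N$ times a unit of $R'$.
\end{lemma}
\begin{proof}
For the claim about $S''$ we may assume $t<h$. As $S''$ is an $A$-algebra, the map $R\to S''$ induced by $P$ is a ring homomorphism. It sends $I$ into $IS''$ by Lemma \ref{hahn}, because $S''/I$ is a $D_t$-algebra. Now use \eqref{compare}.

In $S'$, write $P(u_i)=u_i^p+wy_i$ for $i<t$. We claim that $y_i\in\fn$ for $i<t-1$, and that $y_{t-1}$ is a unit.

Suppose $t\ge2$. Then $f^{(t-1)}\equiv w^qf^{(t)}$ modulo $I$ and $q\ge2$. So $S'/(I,w^2)=(R'/I)[w]/(w^2)$ is a $D_{t-1}$-algebra, in which $f^{(t)}$ is a unit. By Lemma \ref{hahn}, in this ring $wy_i=0$ for $i<t-1$, and $wy_{t-1}$ is a unit times $w$. This proves the claim. If $t=1$, then $S'/(g)\cong R'$ is an $A$-algebra in which $w=(\text{unit})\cdot p$ and $wy_0=p-p^p$. So again $y_0$ is a unit.

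Thus $P(u_i)\in\fn^2$ for $i<t-1$, and $P(\nu)\equiv(\text{unit})\cdot w$ modulo $\fn^2$. By multiplicativity, $P$ sends every $R$-multiple of a monomial generator of $F^N$ into $\fn^N$. By \eqref{weightp} and \eqref{compare}, $P$ is additive on $F^N$ modulo $F^{2N}S'\subset\fn^N$. Hence $P(F^N)\subset\fn^N$.

Finally, let $a=\gamma\nu^N+b$ with $\gamma\notin I$ and $b\in F^{N+1}$. Both $P(b)$ and $\nu^Nb$ lie in $\fn^{N+1}$. So \eqref{weightp} gives $P(a)\equiv P(\gamma)P(\nu)^N\equiv\gamma^pP(\nu)^N$ modulo $\fn^{N+1}$.
\end{proof}

\begin{lemma}\label{powers}
Let $c,N\ge1$.
\begin{enumerate}
\item $\fn^{cd+1}\subset I^cS'$, and $w^{cd}\notin I^cS'$.
\item $\fn^{qN+d+1}\subset F^{N+1}S'$, and $w^{qN+d}$ is congruent modulo $F^{N+1}S'$ to $\nu^Nw^d$ times a unit of $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The relation $wg=0$ gives $w^{d+1}\in IwS'$. So $\fn^{d+1}\subset I\fn$, and by induction $\fn^{cd+1}\subset I^c\fn$.

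Now divide by $(u_1,\ldots,u_{t-1})$. Then $R'$ becomes a discrete valuation ring with uniformizer $p$. By \eqref{gcoeffs}, $g$ becomes $w^d-p\beta$, where $\beta$ is a polynomial with unit constant term. Thus $w^{cd}=(p\beta)^{c-1}w^d$. This is not divisible by $p^c$, since $\beta$ is a unit and $w^d$ is a basis element.

(2) For $m\ge0$, consider the $R'$-submodule
\[
\Phi^m=\bigoplus_{j=0}^dF^{\lceil(m-j)/q\rceil}R'\cdot w^j\subset S'.
\]
These submodules decrease with $m$. They satisfy $\Phi^0=S'$ and $F^i\Phi^m\subset\Phi^{m+qi}$ for $i\in\Z$.

Consider the terms $g_jw^{j+1}$ of $wg$ with $j<d$. If $j>d-q$, then $g_j\in F^1R'$, so the term lies in $\Phi^{q+j+1}\subset\Phi^{d+2}$. If $j<d-q$, then $g_j\in F^2R'$, so the term lies in $\Phi^{2q+1}\subset\Phi^{d+2}$. Using \eqref{gcoeffs} for $j=d-q$, we find a unit $\alpha\in R'$ with
\begin{equation}\label{relation}
w^{d+1}\equiv\alpha\nu w^{d+1-q}\mod\Phi^{d+2}.
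\end{equation}
In particular $w^{d+1}\in\Phi^{d+1}$, and it follows that $w\Phi^m\subset\Phi^{m+1}$ for all $m$. Also $I\Phi^m\subset\Phi^{m+1}$, so $\fn^m\subset\Phi^m$.

Multiplying \eqref{relation} by $w^{q-1}$ gives $w^{d+q}\equiv\alpha\nu w^d$ modulo $\Phi^{d+q+1}$. By induction, $w^{d+qN}\equiv(\alpha\nu)^Nw^d$ modulo $\Phi^{d+qN+1}$. Both claims follow, since $\Phi^{d+qN+1}\subset F^{N+1}S'$ by definition.
\end{proof}

\subsection{The induction on the weight}
The \Def{coordinates} of an element of $S$ are its coefficients in the $R$-basis $1,w,\ldots,w^{d_h}$.

\begin{prop}\label{step}
Let $c,N\ge1$.
\begin{enumerate}
\item $F^{cd+1}\subset\cW(I^c)$ and $F^{qN+d+1}\subset\cW(F^{N+1})$.
\item No element which is exact of order $cd$ lies in $\cW(I^c)$.
\item If $a$ is exact of order $qN+d$, then some coordinate of $P(a)$ is exact of order $N$.
\end{enumerate}
\end{prop}
\begin{proof}
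Since $d\ge q$, we have $\lceil(cd+1)/q\rceil\ge c$ and $\lceil(qN+d)/q\rceil\ge N+1$.

(1) Let $a\in F^{cd+1}$. Then $a\in I^c$ by \eqref{compare}. By Lemmas \ref{leading} and \ref{powers}(1), the images of $P(a)$ lie in $I^cS''$ and $I^cS'$. So $P(a)\in I^cS$ by \eqref{test}. The second inclusion follows in the same way from Lemma \ref{powers}(2) and the inclusion $I^{N+1}\subset F^{N+1}$.

(2) If $a$ is exact of order $cd$, the same lemmas show that $P(a)$ maps to a unit multiple of $w^{cd}$ in $S'/I^c$, and that this is non-zero.

(3) The image of $P(a)$ in $S''/F^{N+1}$ is zero. Its image in $S'/F^{N+1}$ is a unit multiple of $\nu^Nw^d$. By \eqref{test} with $\fa=(\nu^N)+F^{N+1}$, every coordinate of $P(a)$ lies in $\gamma\nu^N+F^{N+1}$ for some $\gamma\in R$. If all these $\gamma$ were in $I$, we would have $P(a)\in F^{N+1}S$, and hence $\nu^N\in F^{N+1}R'$. This is false, because $R'/I_{t-1}$ is a discrete valuation ring with uniformizer $\nu$ in which $F^{N+1}$ generates $(\nu^{N+1})$.
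\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{iterate}, $\cW_n(I^c)=\cW^r(I^c)$. The numbers $N_r$ satisfy $N_1=cd$ and $N_{r+1}=qN_r+d$. Since $\cW$ preserves inclusions, Proposition \ref{step}(1) and induction give
\[
I^{N_r+1}\subset F^{N_r+1}\subset\cW^r(I^c).
\]
Next we show that $\cW^r(I^c)$ contains no element which is exact of order $N_r$. For $r=1$ this is Proposition \ref{step}(2). If $a\in\cW^{r+1}(I^c)$, then every coordinate of $P(a)$ lies in $\cW^r(I^c)$, so Proposition \ref{step}(3) gives the inductive step. In particular $\nu^{N_r}\notin\cW^r(I^c)$. The last assertion follows from Proposition \ref{truncation}.
\end{proof}

\begin{example}\label{examples}
For $t=1$, the optimal exponent is $c+\lfloor\log_pn\rfloor$ at every height.

For $t=h=2$ and $c=1$, it is $1+(p+1)(p^r-1)/(p-1)$. When $p=n=2$ this equals $4$. This agrees with the known presentation $\cW(\fm)=(4,2x,x^3-2)$ in a model with $R=\Z_2[[x]]$; see \cite[\S3.1]{Tac26}. When $n=p^2$ the exponent is $p^2+2p+2$, while $\cW_n(\fm)$ has colength $p^2+2p+3$ by \cite{BSY}.
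\end{example}

\section{Derived functors and Bousfield localizations}\label{bousfield}

We now allow subsets of $\operatorname{Spec}R$ which are not closed. Let $\LT$ be the left derived functor of $\T$ on simplicial $E_*$-modules. It is computed by applying $\T$ to a degreewise projective replacement.

For $Z\subset\operatorname{Spec}R$, a map $\phi$ of simplicial $E_*$-modules is a \Def{$Z$-equivalence} if $\kappa(\fq)\ot^{\mathbf L}\phi$ is a weak equivalence for every $\fq\in Z$. By Neeman's theorem \cite{Nee92}, every Bousfield localization of the derived category of $R$ arises in this way from a unique subset. Derived $I$-adic completion corresponds to $V(I)$. For the case $Z=\{\fm\}$ of the next theorem, compare \cite[\S6.4]{Bal23}.

\begin{thm}\label{derived}
The functor $\LT$ preserves $Z$-equivalences if and only if $Z$ is stable.
\end{thm}

By Lemma \ref{type}, this applies to $V(I_t)$. It also applies to the set of primes of type $t$, which gives the algebraic analogue of $K(t)$-localization. The proof uses a local form of Proposition \ref{truncation}.

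\begin{lemma}\label{artin}
Let $\fq$ be a prime, let $p^r\le n<p^{r+1}$, and put $Y=H^r(\{\fq\})$. There is an Artinian localization $\Lambda$ of a quotient of $R$, with spectrum $Y$, such that
\[
\kappa(\fq)\ot\T_nM\to\kappa(\fq)\ot\T_n(\Lambda\ot M)
\]
is an isomorphism for all $M$.
\end{lemma}
\begin{proof}
The set $Y$ is finite, and its members are pairwise incomparable by Lemma \ref{type}(1). By Lemmas \ref{type}(2), \ref{iterate}, and \ref{support}, we have $V(\cW_n(\fq))=\overline Y$. Let $\Lambda$ be obtained from $R/\cW_n(\fq)$ by inverting every $a\in R$ that lies in no member of $Y$. It is Artinian with spectrum $Y$.

By Proposition \ref{truncation}, passing to $M/\cW_n(\fq)$ does not change $\kappa(\fq)\ot\T_nM$. A localization is a filtered colimit along multiplication maps. So it suffices to show that, for $a$ as above, $\T_n(a)$ acts invertibly on $\kappa(\fq)\ot\T_nM$ for every $M$. By (T1) we may take $M$ finite free. By Lemma \ref{scalar}, it is then enough to show that $P_n(a)$ is a unit in $\kappa(\fq)\ot S_n$.

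We prove this by induction on $r$, the case $r=0$ being clear. Write $n=pl+e$ with $0\le e<p$, and let $b\in R$ be the determinant of multiplication by $P(a)$ on $S$. If $\fq'\in H^{r-1}(\{\fq\})$, then $a$ lies in no member of $H(\{\fq'\})$. As in the proof of Lemma \ref{support}, $P(a)$ then lies in no prime of $S$ over $\fq'$, so $b\notin\fq'$. By induction, $P_l(b)$ is a unit in $\kappa(\fq)\ot S_l$.

Since $P(a)$ divides $b$ in $S$, the class $P_l(P(a))$ divides $P_l(b)$ in $E^0B(\Sigma_p\wr\Sigma_l)$. By \eqref{wreath}, $P_n(a)$ restricts to a unit of $\kappa(\fq)\ot E^0B(\Sigma_p\wr\Sigma_l)$. Restriction is split injective, so $P_n(a)$ is a non-zero-divisor in the finite-dimensional algebra $\kappa(\fq)\ot S_n$. It is therefore a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
Suppose $Z$ is stable, and let $\phi$ be a $Z$-equivalence between degreewise projective simplicial modules. Fix $\fq\in Z$ and $n\ge1$, and take $\Lambda$ as in Lemma \ref{artin}. It has a finite filtration whose quotients are residue fields of primes in $Z$. So $\Lambda\ot\phi$ is a weak equivalence of degreewise projective simplicial $(\Lambda\ot E_*)$-modules. By the Dold--Kan correspondence it is a simplicial homotopy equivalence, and every functor preserves these. Lemma \ref{artin} shows that $\kappa(\fq)\ot\T_n\phi$ is a weak equivalence. Since $\T_n$ preserves flat modules, this tensor product is the derived one. Summing over $n$ shows that $\LT\phi$ is a $Z$-equivalence.

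Conversely, suppose that $\fq\leadsto\fq'$ through a prime $\fP\subset A$, with $\fq\in Z$ and $\fq'\notin Z$. Put $M'=\kappa(\fq')\ot E_*$. Then $0\to M'$ is a $Z$-equivalence. Since $\pi_0(\kappa(\fq)\ot^{\mathbf L}\LT_pM')=\kappa(\fq)\ot\T_pM'$, it suffices to show that this module is non-zero.

Let $Q(M)$ be the quotient of $\T_pM$ by the products $\T_jM\cdot\T_{p-j}M$ with $0<j<p$. By (T1) and (T2), the functor $Q$ is additive and preserves colimits. In $S^\vee$, these products span the augmentation, so $Q(E_*)_0=(wS)^\vee\cong A^\vee$. By Lemma \ref{scalar}, $Q(a)$ acts on this module as $\psi(a)$. Hence $Q(M')_0\cong A^\vee\ot_{\psi,R}\kappa(\fq')$, and $\kappa(\fq)\ot Q(M')_0$ surjects onto $A^\vee\ot_A\kappa(\fP)$. The latter is non-zero, because $A^\vee$ is a faithful finitely generated $A$-module.
\end{proof}

\appendix
\section{Completion at an arbitrary ideal}\label{appendix}

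For an ideal $I$ of the Noetherian ring $R$, the functor $L^I$ is applied degreewise to $E_*$-modules. It comes with a natural map $\eta\colon M\to L^IM$, and $M$ is \Def{$L^I$-complete} if $\eta$ is an isomorphism. The following facts are standard; see \cite[\S\S1, 4]{GM92} and \cite[\S3]{Yek11}.

\begin{prop}\label{lfacts}
\begin{enumerate}
\item The functor $L^I$ is right exact as an endofunctor of modules, and it is left adjoint to the inclusion of the $L^I$-complete modules.
\item The map $M/I^k\to(L^IM)/I^k$ is an isomorphism for all $k$.
\item If $M$ is flat, then $L^IM$ is the $I$-adic completion of $M$.
\item If $M$ is free, then $L^IM$ is flat and $I$-adically complete.
\end{enumerate}
\end{prop}

\end{document}
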